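\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\Ut}{U}
\DeclareMathOperator{\Ot}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of CR isospectrality]{A short proof of CR isospectrality for quotients of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gutierrez, Lauret and Rossetti showed that non-equivalent CR manifolds may have Kohn Laplacians with the same spectrum.
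We give a proof of a few lines of their theorem on pairs of lens spaces.
It rests on the fact that the complete symmetric polynomials, evaluated at distinct roots of unity, form a periodic sequence.
We also recover their arbitrarily large families and their examples with non-cyclic fundamental groups, and we extend the latter to every odd dimension greater than three.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to learn what a spectrum fails to detect is to exhibit two different spaces that share it.
Quotients of spheres are well suited to this purpose, since their eigenvalue multiplicities are dimensions of spaces of invariant polynomials.
For the Laplace--Beltrami operator this line of work goes back to Ikeda \cite{Ik80a,Ik80b,Ik83}, and it is still active \cite{CL26,Co26}.

The quotient of $S^{2n-1}$ by a finite group of unitary matrices acting freely is also a CR manifold, so one may ask the same questions about its Kohn Laplacian.
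Fan, Kim, Plzak, Shors, Sottile and Zeytuncu \cite{FKPSSZ} showed that the spectrum of this operator distinguishes $3$-dimensional CR lens spaces with fundamental group of prime order.
Gutierrez, Lauret and Rossetti \cite{GLR} then found the first isospectral non-equivalent examples.
Their theorem on pairs of lens spaces \cite[Thm.~6.1]{GLR}, which yields infinitely many examples in each odd dimension $\geq5$, says that
\[
L(r^2;1+ra_1,\dots,1+ra_n)\quad\text{and}\quad L(r^2;1-ra_1,\dots,1-ra_n)
\]
are CR isospectral whenever the differences $a_i-a_j$, $i\neq j$, are prime to $r$.

Pairs of this shape were discovered in the Riemannian setting by Lauret, Miatello and Rossetti \cite{LMR}, who treated $a=(0,1,3)$ by means of congruence lattices.
DeFord and Doyle \cite{DD} handled general $a$ through partial fractions and two auxiliary identities of rational functions.
The proof in \cite{GLR} compares two generating functions by interpolating in one variable, interpolating again in the other, and matching the terms that survive.

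Our purpose is to prove the theorem with none of these computations.
The two groups are generated by $\xi D$ and $\xi D^{-1}$, where $\xi$ is a scalar and $D^r=I$.
Thus it is enough to see that certain traces of the powers of $D$ are real, and they turn out to be squares of absolute values.

Section~\ref{sec:prelim} collects the background.
We quote Folland's description of the spectrum of the sphere and Bochner's extension theorem, and we assume no result from \cite{GLR} or \cite{DD}.
Section~\ref{sec:traces} contains a trace formula and a periodicity lemma.
Both are classical; what we believe to be new is the way they are combined in Section~\ref{sec:pairs} to prove the theorem on pairs (Theorem~\ref{thm:main}).

The last two sections deal with the other infinite constructions of \cite{GLR}.
Section~\ref{sec:families} gives the arbitrarily large families.
Section~\ref{sec:noncyclic} gives examples with non-cyclic fundamental groups in dimension $2n-1$ for all $n\geq3$.
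This adds the cases $n=3,4,6$ to \cite[Thm.~7.5]{GLR} and answers two questions raised there.
We do not revisit the finiteness criterion and the computer search of \cite[\S5]{GLR}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and recalls how equivalence and isospectrality translate into linear algebra.
Throughout, $n\geq2$, $\xi_k=e^{2\pi\mathrm i/k}$, and $\Gamma,\Gamma'$ are finite subgroups of $\Ut(n)$ acting freely on the unit sphere $S^{2n-1}\subset\C^n$.

\subsection{Elliptic CR manifolds}

The quotient $S^{2n-1}/\Gamma$, with the CR structure and the metric that it inherits from the sphere, is called an \emph{elliptic CR manifold}.
Two CR manifolds are \emph{equivalent} if some diffeomorphism between them carries one bundle $T^{(1,0)}$ onto the other.

Bochner's theorem states that every smooth CR function on $S^{2n-1}$, $n\geq2$, extends to a function that is continuous on the closed unit ball and holomorphic inside it (see \cite[Ch.~18]{Ru}).
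It gives the following version of \cite[Thm.~2.2]{GLR}.

\begin{proposition}\label{prop:conj}
If $S^{2n-1}/\Gamma$ and $S^{2n-1}/\Gamma'$ are equivalent, then $\Gamma$ and $\Gamma'$ are conjugate in $\GL(n,\C)$.
\end{proposition}

\begin{proof}
The sphere is simply connected, so an equivalence lifts to a CR diffeomorphism $f$ of $S^{2n-1}$ with $f\circ\gamma=\psi(\gamma)\circ f$ for some isomorphism $\psi:\Gamma\to\Gamma'$.
By Bochner's theorem, $f$ and its inverse $g$ extend holomorphically to the open ball, which they map into itself by the maximum principle.
The identities $g\circ f=\mathrm{id}$ and $f\circ\gamma=\psi(\gamma)\circ f$ hold on the sphere, hence on the ball.
Differentiating them at $0$ shows that $C=df_0$ is invertible and that $C\gamma C^{-1}=\psi(\gamma)$.
\end{proof}

\subsection{Lens spaces}

If $s_1,\dots,s_n$ are prime to $k$, the matrix $\gamma_{k,s}=\diag(\xi_k^{s_1},\dots,\xi_k^{s_n})$ generates a group of order $k$ acting freely on the sphere.
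The quotient is the \emph{lens space} $L(k;s)$.

\begin{corollary}\label{cor:lens}
$L(k;s)$ and $L(k;s')$ are equivalent if and only if $\gamma_{k,s'}$ has the same eigenvalues, with multiplicities, as some power of $\gamma_{k,s}$.
\end{corollary}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:conj}.
When it holds, a permutation of the coordinates conjugates the two groups and descends to an equivalence.
\end{proof}

\subsection{The Kohn Laplacian}

Let $\PP_{p,q}$ be the space of polynomials of degree $p$ in $z_1,\dots,z_n$ and degree $q$ in $\bar z_1,\dots,\bar z_n$, homogeneous in each set of variables, and let $\HH_{p,q}$ be its subspace of harmonic polynomials.
As is well known,
\begin{equation}\label{eq:decomp}
\PP_{p,q}=\HH_{p,q}\oplus\big(|z_1|^2+\dots+|z_n|^2\big)\PP_{p-1,q-1},
\end{equation}
and $L^2(S^{2n-1})$ is the Hilbert sum of the spaces $\HH_{p,q}$.
Folland \cite{Fo} proved that the Kohn Laplacian on functions acts on $\HH_{p,q}$ as the scalar $2q(p+n-1)$.

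Functions on $S^{2n-1}/\Gamma$ are $\Gamma$-invariant functions on the sphere.
Hence the spectrum of the Kohn Laplacian of $S^{2n-1}/\Gamma$ is determined by the series
\[
F_\Gamma(z,w)=\sum_{p,q\geq0}\dim\HH_{p,q}^\Gamma\,z^pw^q
\]
of \cite{FKPSSZ,GLR}.
Manifolds for which these spectra agree, with multiplicities, are called \emph{CR isospectral}.
Put $N_\Gamma(p,q)=\dim\PP_{p,q}^\Gamma$.
By \eqref{eq:decomp}, $\dim\HH^\Gamma_{p,q}=N_\Gamma(p,q)-N_\Gamma(p-1,q-1)$, so we have the following.

\begin{proposition}\label{prop:N}
If $N_\Gamma=N_{\Gamma'}$, then $F_\Gamma=F_{\Gamma'}$, and $S^{2n-1}/\Gamma$ and $S^{2n-1}/\Gamma'$ are CR isospectral.
\end{proposition}

\section{Traces and periodicity}\label{sec:traces}

Here we give the two tools that will be used to compare the numbers $N_\Gamma(p,q)$.
For $\gamma\in\Ut(n)$ with eigenvalues $x_1,\dots,x_n$, let $h_p(\gamma)$ be the sum of all monomials of degree $p$ in the $x_i$.
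Equivalently,
\begin{equation}\label{eq:h}
\sum_{p\geq0}h_p(\gamma)z^p=\prod_{i=1}^n\frac1{1-x_iz}=\frac1{\det(I-z\gamma)}.
\end{equation}
The first tool is Molien's formula, which also underlies \cite{Ik80a} and \cite[Thm.~3.1]{GLR}.

\begin{lemma}\label{lem:molien}
$\displaystyle N_\Gamma(p,q)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}h_p(\gamma)\,\overline{h_q(\gamma)}$.
\end{lemma}

\begin{proof}
In coordinates that diagonalize $\gamma$, the operator $f\mapsto f\circ\gamma$ multiplies $z^\alpha\bar z^\beta$ by $x^\alpha\bar x^\beta$, so its trace on $\PP_{p,q}$ is $h_p(\gamma)\overline{h_q(\gamma)}$.
The average of these operators is a projection onto $\PP_{p,q}^\Gamma$.
\end{proof}

The second comes from completing the eigenvalues to a full set of roots of unity, a device used by Ikeda in \cite{Ik80b}.

\begin{lemma}\label{lem:period}
If the eigenvalues of $\gamma$ are pairwise distinct $r$-th roots of unity, then $h_{p+r}(\gamma)=h_p(\gamma)$ for all $p\geq0$.
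\end{lemma}

\begin{proof}
Let $Y$ be the set of the other $r-n$ roots of $y^r=1$. By \eqref{eq:h},
\begin{equation}\label{eq:complement}
(1-z^r)\sum_{p\geq0}h_p(\gamma)z^p=\prod_{y\in Y}(1-yz).
\end{equation}
The right side has degree less than $r$, so the coefficient $h_{p+r}(\gamma)-h_p(\gamma)$ of $z^{p+r}$ on the left vanishes.
\end{proof}

\section{CR isospectral pairs of lens spaces}\label{sec:pairs}

We can now prove the theorem on pairs.
In \cite[Thm.~6.1]{GLR} it is stated for $n\geq3$, odd $r>3$ and $0\leq a_1<\dots<a_n<r$; these restrictions will play no role.

\begin{theorem}\label{thm:main}
Let $r\geq2$ and $\theta=r+1$, and let $a_1,\dots,a_n$ be integers with $\gcd(a_i-a_j,r)=1$ for $i\neq j$.
Then the lens spaces
\[
L^{\pm}=L\big(r^2;\theta^{\pm a_1},\dots,\theta^{\pm a_n}\big)
\]
have the same series $F(z,w)$. In particular, they are CR isospectral.
\end{theorem}

\begin{proof}
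We have $\theta^{a}\equiv1+ar\pmod{r^2}$ for all $a\in\Z$, so the group $\Gamma^\pm$ of $L^\pm$ is generated by $\xi D^{\pm1}$, where
\[
\xi=\xi_{r^2},\qquad D=\diag(\xi_r^{a_1},\dots,\xi_r^{a_n}).
\]
By Proposition~\ref{prop:N}, it suffices to show that $N_{\Gamma^+}(p,q)=N_{\Gamma^-}(p,q)$ for all $p,q$.

Both groups contain $(\xi D^{\pm1})^r=\xi_rI$, which multiplies $\PP_{p,q}$ by $\xi_r^{p-q}$.
So both numbers are zero unless $p\equiv q\pmod r$, which we now assume.
Since $D^{-1}=\overline D$, Lemma~\ref{lem:molien} gives
\[
r^2N_{\Gamma^+}(p,q)=\sum_{m=0}^{r^2-1}\xi^{m(p-q)}\,c_m,
\qquad
r^2N_{\Gamma^-}(p,q)=\sum_{m=0}^{r^2-1}\xi^{m(p-q)}\,\overline{c_m},
\]
where $c_m=h_p(D^m)\overline{h_q(D^m)}$.
It remains to see that each $c_m$ is real.
If $r\mid m$, this is clear because $D^m=I$.
If $r\nmid m$, then $r\nmid m(a_i-a_j)$ for $i\neq j$, so the eigenvalues of $D^m$ are distinct $r$-th roots of unity.
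Lemma~\ref{lem:period} then gives $h_p(D^m)=h_q(D^m)$, that is, $c_m=|h_p(D^m)|^2$.
\end{proof}

We next decide when the two spaces are equivalent.
Following \cite{DD}, call $a=(a_1,\dots,a_n)$ \emph{reversible modulo $d$} if there are an integer $b$ and a permutation $\sigma$ such that $-a_i\equiv a_{\sigma(i)}+b\pmod d$ for all $i$.

\begin{proposition}\label{prop:reversible}
$L^+$ and $L^-$ are equivalent if and only if $a$ is reversible modulo $r$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:lens}, equivalence means that $\xi D^{-1}$ has the same eigenvalues as $(\xi D)^m$ for some $m$.
Taking $r$-th powers forces $m=1+br$ with $b\in\Z$, and for such $m$ we have $(\xi D)^m=\xi\,\xi_r^bD$.
So the condition is that $D^{-1}$ and $\xi_r^bD$ have the same eigenvalues for some $b$.
\end{proof}

This is the criterion of \cite[Prop.~6.2]{GLR}.
Indeed, as the differences $a_i-a_j$ are prime to $r$, the permutation $\sigma$ must be an involution, with at most one fixed point when $r>2$.

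\begin{corollary}\label{cor:infinite}
In every odd dimension $2n-1\geq5$ there are infinitely many pairs of CR isospectral, non-equivalent lens spaces.
In particular, the spectrum of the Kohn Laplacian does not determine a CR manifold up to equivalence.
\end{corollary}

\begin{proof}
Take $a=(0,1,\dots,n-2,n)$ and any prime $r>2n$, so that Theorem~\ref{thm:main} applies.
If $a$ were reversible modulo $r$, the sums $a_i+a_{\sigma(i)}\in[0,2n]$ would be congruent, hence equal.
The set $\{0,1,\dots,n-2,n\}$ would then be symmetric about its midpoint $n/2$.
But it contains $1$ and not $n-1$.
\end{proof}

\begin{remark}\label{rem:DD}
The same proof works under the weaker hypothesis that DeFord and Doyle \cite{DD} use in the Riemannian case.
Let $t\geq1$, and suppose that for each divisor $d$ of $r$, either the $a_i$ are distinct modulo $d$ or $a$ is reversible modulo $d$.
Then the two lens spaces $L(r^2t;1\pm rta_1,\dots,1\pm rta_n)$ have the same series $F(z,w)$.

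To see this, take $\xi=\xi_{r^2t}$, so that both groups contain $(\xi D^{\pm1})^{rt}=\xi_rI$.
As before, we need $c_m$ to be real when $p\equiv q\pmod r$.
Let $d$ be the order of $\xi_r^m$.
If the $a_i$ are distinct modulo $d$, Lemma~\ref{lem:period} applies to $D^m$.
Otherwise $D^{-m}$ has the same eigenvalues as $\xi_r^{mb}D^m$ for some $b$, and $\overline{c_m}=\xi_r^{mb(p-q)}c_m=c_m$.

For instance, taking $a=(0,1,3)$ with $(r,t)=(8,1),(7,2),(10,1)$, and $a=(0,1,4)$ with $(r,t)=(10,1)$, gives the four $5$-dimensional pairs with fundamental group of even order found by computer in \cite[Table~1]{GLR}.
\end{remark}

\section{Arbitrarily large CR isospectral families}\label{sec:families}

This section recovers \cite[Thm.~4.1 and Prop.~4.2]{GLR} from \eqref{eq:complement}.
The construction is adapted there from \cite{Ik80b}, and the isospectrality argument below is a condensed form of the same idea.

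Let $k\geq5$ be prime and $n=k-3$.
For nonzero $u,v\in\Z/k\Z$ with $u\neq\pm v$, let $L_{u,v}=L(k;s)$, where $s$ lists the residues other than $0,u,v$.
These spaces make up the family denoted $\GG(k-3,k)$ in \cite{GLR}.

\begin{theorem}\label{thm:families}
The lens spaces $L_{u,v}$ all have the same series $F(z,w)$, and they fall into exactly $\frac{k-3}2$ equivalence classes.
\end{theorem}

\begin{proof}
Put $\gamma=\gamma_{k,s}$ and
\[
Q_m(z)=(1-\xi_k^{mu}z)(1-\xi_k^{mv}z)=1-\xi_k^{mu}z-\xi_k^{mv}z+\xi_k^{m(u+v)}z^2 .
\]
For $0<m<k$, \eqref{eq:complement} reads $\sum_ph_p(\gamma^m)z^p=\frac{1-z}{1-z^k}Q_m(z)$.
By Lemma~\ref{lem:molien}, it is therefore enough to show that $\sum_{m=1}^{k-1}Q_m(z)Q_{-m}(w)$ does not depend on $u,v$.
The residues $0,u,v,u+v$ are distinct, so orthogonality of characters gives
\[
\sum_{m=0}^{k-1}Q_m(z)Q_{-m}(w)=k(1+2zw+z^2w^2),
\]
and the term $m=0$ is $(1-z)^2(1-w)^2$. This proves the first claim.

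By Corollary~\ref{cor:lens}, the classes correspond to the sets $\{u,v\}$ up to scaling, that is, to the sets $\{u/v,v/u\}$.
These partition the $k-3$ residues other than $0,\pm1$ into pairs.
\end{proof}

\section{Non-cyclic fundamental groups}\label{sec:noncyclic}

We finish with a direct proof of a stronger form of \cite[Thm.~7.5]{GLR}.
The groups are the metacyclic ones (see \cite[Ch.~5]{Wo}) from which Ikeda \cite{Ik83} obtained isospectral Riemannian quotients; see also \cite{Wo01}.
In \cite{GLR} they are told apart through Ikeda's count of isometry classes, which requires $n=5$ or $n\geq7$.
Comparing them up to complex linear conjugacy removes this restriction.

Let $n\geq3$. Choose a prime $\ell\equiv1\pmod n$ and an integer $t$ of multiplicative order $n$ modulo $\ell$.
Index the standard basis of $\C^n$ by $\Z/n\Z$.
For $c$ prime to $n$, let $\Gamma_c\subset\Ut(n)$ be generated by the matrices $A$ and $B_c$ given by
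\[
Ae_i=\xi_\ell^{\,t^i}e_i,\qquad B_ce_i=\xi_{n^2}^{\,c}\,e_{i-1}.
\]

\begin{theorem}\label{thm:noncyclic}
The groups $\Gamma_c$ are non-cyclic and act freely on $S^{2n-1}$, and the manifolds $M_c=S^{2n-1}/\Gamma_c$ all have the same series $F(z,w)$.
Moreover, $M_c$ and $M_{c'}$ can be equivalent only if $c\equiv c'\pmod n$, and isometric only if $c\equiv\pm c'\pmod n$.
Hence there are $\varphi(n)\geq2$ mutually CR isospectral, pairwise non-equivalent manifolds among them.
\end{theorem}

\begin{proof}
We have $B_cAB_c^{-1}=A^t$ and $B_c^n=\xi_n^cI$, and the eigenvalues $\xi_{n^2}^{c+in}$ of $B_c$ are primitive $n^2$-th roots of unity.
So $\Gamma_c=\{A^iB_c^j\}$ is non-abelian of order $\ell n^2$, and $\langle A\rangle$ is its only subgroup of order $\ell$.
Since $A^aB_c^jA^{-a}=A^{a(1-t^j)}B_c^j$,
\begin{equation}\label{eq:conjB}
A^iB_c^j\text{ is conjugate to }B_c^j\text{ whenever }n\nmid j .
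\end{equation}
Such an element does not have the eigenvalue $1$.
If $n\mid j$, then $A^iB_c^j=\xi_{n^2}^{cj}A^i$, which has the eigenvalue $1$ only if it is $I$, because $\gcd(\ell,n)=1$.
Thus the action is free.

Let $\tau$ be the automorphism of $\Q(\xi_\ell,\xi_{n^2})$ that fixes $\xi_\ell$ and sends $\xi_{n^2}$ to $\xi_{n^2}^c$.
Applied to matrix entries, it maps $\Gamma_1$ onto $\Gamma_c$.
It commutes with complex conjugation and, by \eqref{eq:h}, with each $h_p$.
Lemma~\ref{lem:molien} gives $N_{\Gamma_c}(p,q)=\tau\big(N_{\Gamma_1}(p,q)\big)=N_{\Gamma_1}(p,q)$, since this number is an integer.

Finally, let $\psi:\Gamma_c\to\Gamma_{c'}$ be an isomorphism and put $g=\psi(B_c)$.
As $\psi(A)$ generates $\langle A\rangle$, we get $gAg^{-1}=A^t$, so $g=A^iB_{c'}^j$ with $j\equiv1\pmod n$.
By \eqref{eq:conjB},
\[
\psi(\xi_n^cI)=g^n=\xi_n^{c'}I .
\]
If $M_c$ and $M_{c'}$ are equivalent, we may take $\psi$ to be a conjugation in $\GL(n,\C)$ by Proposition~\ref{prop:conj}, and then $c\equiv c'\pmod n$.
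If they are isometric, we may take $\psi$ to be a conjugation in $\Ot(2n)$, and comparing real traces gives $c\equiv\pm c'\pmod n$.
\end{proof}

\begin{example}
Complex conjugation carries $\Gamma_1$ onto $\Gamma_{-1}$.
So $M_1$ and $M_{-1}$ are isometric and CR isospectral, but not equivalent.
With $n=3$, $\ell=7$ and $t=2$, they have dimension $5$ and a non-cyclic fundamental group of order $63$.

This settles two questions of \cite[\S7]{GLR} on CR isospectral elliptic manifolds with non-cyclic fundamental groups: they can be diffeomorphic without being equivalent (Question~7.7), and they need not be equivalent in dimension $5$ (Question~7.8).
Looking for groups that are conjugate in $\Ot(2n)$ but not in $\Ut(n)$ is the approach suggested there for the first question.
\end{example}

\begin{thebibliography}{99}

\bibitem{Co26}
M.~Colantonio, \emph{Isospectral and not strongly isospectral spherical space forms with non-cyclic fundamental group}, arXiv:2609.01920.

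\bibitem{CL26}
M.~Colantonio, E.~A.~Lauret, \emph{The fundamental group of a spherical space form is not audible}, arXiv:2602.12939.

\bibitem{DD}
D.~DeFord, P.~Doyle, \emph{Cyclic groups with the same Hodge series}, Rev. Un. Mat. Argentina \textbf{59} (2018), 241--254; arXiv:1404.2574.

\bibitem{FKPSSZ}
C.~Fan, E.~Kim, Z.~Plzak, I.~Shors, S.~Sottile, Y.~E.~Zeytuncu, \emph{Spectral analysis of the Kohn Laplacian on lens spaces}, J. Geom. Anal. \textbf{33} (2023); arXiv:2206.14250.

\bibitem{Fo}
G.~B.~Folland, \emph{The tangential Cauchy--Riemann complex on spheres}, Trans. Amer. Math. Soc. \textbf{171} (1972), 83--133.

\bibitem{GLR}
G.~Gutierrez, E.~A.~Lauret, J.~P.~Rossetti, \emph{Isospectral CR manifolds with respect to the Kohn Laplacian}, arXiv:2312.15214.

\bibitem{Ik80a}
A.~Ikeda, \emph{On the spectrum of a Riemannian manifold of positive constant curvature}, Osaka J. Math. \textbf{17} (1980), 75--93.

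\bibitem{Ik80b}
A.~Ikeda, \emph{On lens spaces which are isospectral but not isometric}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 303--315.

\bibitem{Ik83}
A.~Ikeda, \emph{On spherical space forms which are isospectral but not isometric}, J. Math. Soc. Japan \textbf{35} (1983), 437--444.

\bibitem{LMR}
E.~A.~Lauret, R.~J.~Miatello, J.~P.~Rossetti, \emph{Spectra of lens spaces from 1-norm spectra of congruence lattices}, Int. Math. Res. Not. IMRN (2016), 1054--1089.

\bibitem{Ru}
W.~Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, New York, 1980.

\bibitem{Wo01}
J.~A.~Wolf, \emph{Isospectrality for spherical space forms}, Results Math. \textbf{40} (2001), 321--338.

\bibitem{Wo}
J.~A.~Wolf, \emph{Spaces of constant curvature}, 6th ed., AMS Chelsea, Providence, 2011.

\end{thebibliography}

\end{document}
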